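\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\mathcal T}
\newcommand{\ltr}{\mathcal U}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The three-space problem for asymptotic convexity]{Asymptotic uniform convexifiability is not a three-space property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a twisted sum of $\ell_2$ and the predual of the James tree space with no equivalent asymptotically uniformly convex norm. There is also a twisted sum of a Hilbert space and an asymptotically uniformly convex space with no equivalent Kadec--Klee norm. Neither can happen when the quotient is reflexive.
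\end{abstract}

\maketitle

\section{Introduction}

In 1975, Enflo, Lindenstrauss, and Pisier \cite{ELP} showed that a Banach space $X$ has an equivalent uniformly convex norm as soon as a subspace $Y$ and the quotient $X/Y$ have one. Such \emph{three-space problems} have since been studied for most kinds of renorming; see \cite{CG,DGZ}. The answer is positive for locally uniformly rotund norms \cite{GTWZ} and negative for strictly convex norms \cite{H}.

This paper settles the problem, negatively, for asymptotically uniformly convex (AUC) norms, for uniformly Kadec--Klee norms, and for Kadec and Kadec--Klee norms. (The terms are explained in Section~\ref{s:dn}.) In the main result, Theorem~\ref{t:main}, the subspace $Y$ is a Hilbert space and $X/Y$ is AUC, yet no equivalent norm on $X$ has even the sequential Kadec--Klee property. Such an $X$ must be nonseparable. For the two uniform properties, Theorem~\ref{t:sep} gives an example with separable dual, in which $Y=\ell_2$ and $X/Y$ is the predual $JT_*$ of the James tree space.

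Brooker and Lancien \cite{BL} proved that asymptotic uniform smoothability is a three-space property; see \cite{CFL} for refinements. By duality, the same holds for AUC renormings within the class of reflexive spaces. Theorem~\ref{t:pos} shows that it is enough for the \emph{quotient} to be reflexive. Burke, Kubi\'s, and Todor\v{c}evi\'c \cite[Section~5]{BKT} proved that $X$ has an equivalent Kadec norm if $Y$ has one and $X/Y$ has an equivalent locally uniformly rotund norm. In their introduction they record the full three-space problem for Kadec norms as open. By Theorem~\ref{t:main}, their hypothesis on the quotient cannot be replaced by the Kadec property, or even by AUC. Other spaces without AUC renormings were found recently in \cite{B,O}, in answer to a different question, about asymptotic midpoint convexity.

The starting point here is Girardi's theorem \cite{G} that $JT_*$ and $JT^*$ are AUC although they fail the Radon--Nikod\'ym property. She cuts the tree at a finite set that carries a given vector, and shows that a perturbation which vanishes there must raise the norm. She then extends the estimate across the Hilbert space $JT^*/JT_*$. Lemma~\ref{l:auc} carries out her first step on a binary tree of height $\omega_1$, and Theorem~\ref{t:pos} is a general, isomorphic form of her second step. The counterexamples come from the phenomenon she discovered: in an AUC space, each vector of a bounded family can be nearly an average of distant members of the family, in infinitely many ways. We twist the space so that these different averages lift to vectors that differ by an orthogonal sequence.

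Three further ideas are borrowed. The use of the binary tree of height $\omega_1$, and of an increasing infimum function on it, is due to Haydon \cite{H}, who obtained in this way a Kadec space with no strictly convex renorming. Lemma~\ref{l:ext} combines the heavy--light decomposition of a tree \cite{ST} with the usual splitting of a function into level sets. The supremum in the proof of Theorem~\ref{t:pos} is a standard localization device of renorming theory; compare \cite[Lemma~VII.1.1]{DGZ}.

\section{Definitions and Notation}
\label{s:dn}

Banach spaces are real and subspaces are closed. The unit ball and sphere of $X$ are $B(X)$ and $S(X)$. If $X$ has a subspace $Y$ with $X/Y=Z$, then $X$ is a \emph{twisted sum} of $Y$ and $Z$, in that order.

The norm of $X$ is \emph{asymptotically uniformly convex (AUC)} \cite{JLPS} if
\[
\overline\delta_X(\e)=\inf_{x\in S(X)}\ \sup_{E}\ \inf_{y\in S(E)}\ \nm{x+\e y}-1
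\]
is positive for every $\e>0$; here $E$ runs over the subspaces of finite codimension. The norm is \emph{uniformly Kadec--Klee (UKK)} if to each $\e>0$ there corresponds $\delta>0$ such that weak limits of $\e$-separated sequences in $B(X)$ have norm at most $1-\delta$. It is \emph{Kadec} if the weak and norm topologies agree on $S(X)$, and \emph{Kadec--Klee (KK)} if they have the same convergent sequences on $S(X)$. (In \cite{G} the name KK is used for the topological property.) All four properties pass to subspaces, and they are related as follows.
\[
\begin{array}{ccc}
\text{AUC}&\longrightarrow&\text{UKK}\\
\downarrow&&\downarrow\\
\text{Kadec}&\longrightarrow&\text{KK}
\end{array}
\]

Two trees are used:
\[
\tr=\{0,1\}^{<\omega}\qquad\text{and}\qquad \ltr=\{0,1\}^{<\omega_1}.
\]
They consist of the $0$--$1$ sequences of finite length and of countable ordinal length, respectively, ordered by extension. Let $T$ be either one. Its root is $\emptyset$, concatenation is written as juxtaposition, and $s\wedge t$ is the longest common initial part of $s$ and $t$. The \emph{cone} at $a$ is $V_a=\{u\in T: u\geq a\}$. Any two cones are nested or disjoint. A \emph{segment} is an order interval of the form $[\emptyset,b]$, or of the form $(a,b]$ with $a\leq b$; the empty segment is allowed. The indicator function of a set $S$ is $\chi_S$, and $f(S)=\sum_{u\in S}f(u)$ when $f\colon T\to\R$ has finite support.

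Certain nodes are called \emph{gates}. They form the smallest set that contains the root and all nodes of limit length, and that contains, along with $t$, the sets
\[
D(t,n)=\bigl\{\,t\,0\sigma_1\,0\sigma_2\cdots 0\sigma_n\,1 : \sigma_1,\dots,\sigma_n\in\{0,1\}\bigr\}\qquad(n\geq 1).
\]
For a gate $t$, each $v\in D(t,n)$ is a \emph{child}, with \emph{parent} $t$ and \emph{label} $\gamma(v)=(t,n)$. No word $0\sigma_1\cdots0\sigma_n1$ is a proper initial part of another. Hence the children of $t$ are pairwise incomparable, and
\begin{equation}\label{eq:parent}
\text{the parent of a child $v$ is the largest gate strictly below $v$.}
\end{equation}
In particular, parents and labels are well defined. Let $\Gamma$ be the set of labels and $(e_\gamma)$ the unit vector basis of $\ell_2(\Gamma)$. For a segment $S$ put
\[
\kappa(S)=\begin{cases} e_{\gamma(v)}&\text{if $v$ is the least child belonging to $S$,}\\ 0&\text{if $S$ contains no child.}\end{cases}
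\]

To each tree we attach a space. On $\tr$, an \emph{atom} is a finite sum
\begin{equation}\label{eq:atom1}
\sum_i\lambda_i\chi_{S_i},\qquad S_i\text{ pairwise disjoint segments},\quad \sum_i\lambda_i^2\leq1 .
\end{equation}
The James tree space $JT$ \cite{J} is obtained by completing $c_{00}(\tr)$ in the norm $\sup(\sum_i f(S_i)^2)^{1/2}$, taken over finite disjoint families of segments. Its predual $JT_*$ is the closure of $c_{00}(\tr)$ in $JT^*$. The norm of $JT$ is the supremum of the atoms, viewed as functionals, and restriction to the first $n$ levels is contractive. So, by finite-dimensional duality, the norm of $JT_*$ on $c_{00}(\tr)$ is the gauge of the convex hull of the atoms.

On $\ltr$, an \emph{atom} is a finite sum
\begin{equation}\label{eq:atom2}
\sum_i\lambda_i\bigl(\chi_{(a_i,b_i]}-\chi_{(a_i,b_i']}\bigr),
\end{equation}
where the $a_i$ are pairwise incomparable, $b_i,b_i'\in V_{a_i}$, and $\sum_i\lambda_i^2\leq 1$. Let $W_0$ be the linear span of these atoms, equipped with the gauge of their convex hull. The functions $z_u=\chi_{(\emptyset,u]}$, $u\neq\emptyset$, form a Hamel basis of $W_0$. Thus every linear functional on $W_0$ is given by a function $\Phi\colon\ltr\to\R$ through $\ip{\Phi}{z_u}=\Phi(u)-\Phi(\emptyset)$. The atom \eqref{eq:atom2} equals $\sum_i\lambda_i(z_{b_i}-z_{b_i'})$, so the norm of this functional is
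\[
[\Phi]=\sup\Bigl(\sum_i\osc(\Phi,V_{a_i})^2\Bigr)^{1/2}.
\]
Here $\osc(\Phi,V)=\sup_V\Phi-\inf_V\Phi$, and the supremum is over finite disjoint families of cones. Evaluation at $u\neq\emptyset$ is given by $\Phi=\chi_{V_u}$, and $[\chi_{V_u}]=1$. Therefore the gauge is a norm. Let $W$ be the completion of $W_0$.

Two known results are needed. The second is the standard reformulation of AUC by means of nets.

\begin{fact}[{\cite[Theorems 3 and 5]{G}}]\label{f:G}
The spaces $JT_*$ and $JT^*$ are AUC.
\end{fact}

\begin{fact}\label{f:net}
If $X$ is AUC, then for all $\e,R>0$ there is $\delta>0$ such that
\[
\liminf_\alpha\nm{x+v_\alpha}\geq\nm{x}+\delta
\]
whenever $\nm x\leq R$ and $(v_\alpha)$ is a bounded weakly null net with $\nm{v_\alpha}\geq\e$. Conversely, this condition for $x\in S(X)$ implies that $X$ is AUC.
\end{fact}

\section{Results}

The twisted sums are built by attaching a multiple of $\kappa(S)$ to each segment $S$. The first lemma guarantees that this does not collapse the Hilbert space. It holds on both trees.

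\begin{lemma}\label{l:ext}
For each $c\in c_{00}(\Gamma)$ there is $f\in c_{00}(T)$ such that
\[
\Bigl(\sum_i\bigl|f(S_i)-\ip{c}{\kappa(S_i)}\bigr|^2\Bigr)^{1/2}\leq 200\nm{c}_2
\]
for every finite family $(S_i)$ of pairwise disjoint segments.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ and $u\in T$ let
\begin{gather*}
\Gamma_j=\{\gamma: 2^{-j-1}<|c(\gamma)|\leq2^{-j}\},\qquad N_j=\#\Gamma_j,\\
M_j(u)=\#\{(s,n)\in\Gamma_j: s\geq u\}.
\end{gather*}
The numbers $\beta_j=4^{-j}N_j$ satisfy $\sum_j\beta_j\leq4\nm c_2^2$.

Let $v$ be a child with parent $t$ and with $\gamma(v)\in\Gamma_j$. Call $v$ \emph{light} (or $j$-light) if $M_j(v)\leq M_j(t)/2$, and \emph{heavy} otherwise. The children of $t$ have disjoint cones, so each set $D(t,n)$ contains at most one heavy child. Put $f(v)=c(\gamma(v))$ if $v$ is light, and $f=0$ at all other nodes. The sets $D(t,n)$ are finite, so $f$ has finite support.

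Fix the family $(S_i)$. Segments that contain no child contribute nothing, so assume that each $S_i$ has a least child $v_i$. Let $h_i=|c(\gamma(v_i))|$ if $v_i$ is heavy, and $h_i=0$ otherwise. Let $k_{ij}$ be the number of $j$-light children in $S_i\setminus\{v_i\}$. By \eqref{eq:parent}, the parents of these children lie in $S_i$. We have
\begin{equation}\label{eq:split}
\bigl|f(S_i)-\ip{c}{\kappa(S_i)}\bigr|\leq h_i+\sum_j2^{-j}k_{ij}
\qquad\text{and}\qquad\sum_ih_i^2\leq\nm c_2^2 ,
\end{equation}
the latter because distinct heavy children have distinct labels.

We claim that
\begin{equation}\label{eq:count}
\#\{i: k_{ij}\geq k\}\leq 8\cdot2^{-k}N_j\qquad(k\geq1).
\end{equation}
If $k_{ij}\geq1$, then $S_i$ contains the first coordinate of a member of $\Gamma_j$. This proves the case $k=1$. Let $k\geq2$ and $L=2^{k-2}$, and suppose that $k_{ij}\geq k$. Then $S_i$ contains nodes
\[
t_1<u_1\leq t_2<u_2\leq\dots\leq t_k<u_k ,
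\]
where $u_l$ is a $j$-light child of $t_l$. Since $M_j(u_{k-1})\geq M_j(t_k)\geq1$ and $M_j(u_l)\geq M_j(t_{l+1})\geq2M_j(u_{l+1})$, and since $u_1$ is light,
\begin{equation}\label{eq:fork}
M_j(u_1)\geq L\qquad\text{and}\qquad M_j(t_1)-M_j(u_1)\geq L .
\end{equation}
Choose one such $t_1$ for each $i$ with $k_{ij}\geq k$. These nodes are distinct, and they form a finite forest $H$ in the order of $T$.

The maximal elements of $H$ have disjoint cones and satisfy $M_j\geq 2L$. So there are at most $N_j/(2L)$ of them. As in any finite forest, there are no more elements with two or more immediate successors in $H$ than there are maximal elements. Now let $t\in H$ have exactly one immediate successor $t'$ in $H$, and let $u$ be the child of $t$ that appears in \eqref{eq:fork}. By \eqref{eq:parent}, either $t'\geq u$ or $t'$ is incomparable with $u$. In both cases \eqref{eq:fork} gives $M_j(t)-M_j(t')\geq L$. The sets $V_t\setminus V_{t'}$ obtained in this way are pairwise disjoint, so there are at most $N_j/L$ such $t$. Thus $\#H\leq2N_j/L$, which is \eqref{eq:count}.

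Since $\sum_{k\geq1}k^42^{-k}=150$, it follows from \eqref{eq:count} that
\[
\sum_ik_{ij}^{4/3}\leq\sum_ik_{ij}^4\leq1200\,N_j .
\]
Two applications of H\"older's inequality with exponents $4/3$ and $4$ give
\begin{align*}
\sum_i\Bigl(\sum_j2^{-j}k_{ij}\Bigr)^2
&\leq2400\sum_{j\leq l}2^{-j-l}N_j^{3/4}N_l^{1/4}\\
&=2400\sum_{d\geq0}2^{-d/2}\sum_j\beta_j^{3/4}\beta_{j+d}^{1/4}\\
&\leq9600\sum_j\beta_j\ \leq\ 196^2\nm c_2^2 .
\end{align*}
Together with \eqref{eq:split}, this proves the lemma.
\end{proof}

Let $(T,Z)$ be either $(\tr,JT_*)$ or $(\ltr,W)$, and let $Z_0$ be the span of the atoms. Put $\theta=1/400$ and $X_0=Z_0\times c_{00}(\Gamma)$. The \emph{lift} of a segment $S$ is
\[
\Lambda S=\bigl(\chi_S,\,-\theta\kappa(S)\bigr).
\]
A \emph{lifted atom} is obtained from an expression \eqref{eq:atom1}, respectively \eqref{eq:atom2}, by replacing each $\chi_S$ with $\Lambda S$. The lifted atoms, together with the vectors $(0,y)$ such that $\nm y_2\leq1$, form a symmetric set that spans $X_0$. Let $\nm{\cdot}$ be the gauge of the convex hull of this set.

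\begin{proposition}\label{p:twist}
The gauge $\nm\cdot$ is a norm. The completion $X(Z)$ of $X_0$ has a subspace $Y$ isometric to $\ell_2(\Gamma)$ such that $X(Z)/Y$ is isometric to $Z$.
\end{proposition}

\begin{proof}
Let $c\in c_{00}(\Gamma)$ have $\nm c_2=1$. Take $f$ from Lemma~\ref{l:ext} and define
\[
\varphi(z,y)=\theta\sum_uf(u)z(u)+\ip cy .
\]
Then $\varphi(\Lambda S)=\theta\bigl(f(S)-\ip c{\kappa(S)}\bigr)$. A lifted atom involves at most two disjoint families of segments, so on it $|\varphi|\leq2\cdot200\,\theta=1$. Hence $|\varphi|\leq\nm\cdot$ on $X_0$, and $\nm{(0,c)}\geq\varphi(0,c)=1$. It follows that
\[
\nm{(0,y)}=\nm y_2\qquad(y\in c_{00}(\Gamma)).
\]
The map $Q(z,y)=z$ sends the convex set defining the gauge of $X_0$ onto the convex hull of the atoms. Thus
\[
\inf_y\nm{(z,y)}=\nm z\qquad(z\in Z_0).
\]
These two identities show that the gauge is a norm. They also give the remaining assertions, with $Y$ the closure of $\{0\}\times c_{00}(\Gamma)$.
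\end{proof}

Identify $Y$ with $\ell_2(\Gamma)$. For $u\in T$ let $x_u=(\chi_{(\emptyset,u]},0)$. Then
\[
\Lambda(a,b]=x_b-x_a-\theta\kappa\bigl((a,b]\bigr)\qquad\text{and}\qquad\nm{x_u}\leq1+\theta .
\]
For a gate $t$ let
\[
C_t=\overline{\conv}\,\{x_u: u\geq t\}\subset X(Z).
\]
The next lemma contains the obstruction to renorming.

\begin{lemma}\label{l:avg}
For each gate $t$ there is $w_t\in C_t$ with the following property. If $n\geq1$ and $p_v\in C_v$ for each $v\in D(t,n)$, then
\[
\Bigl\Vert\,2^{-n}\sum_{v\in D(t,n)}p_v-w_t-\theta e_{(t,n)}\Bigr\Vert\leq4\cdot2^{-n/2}.
\]
\end{lemma}

\begin{proof}
Suppose that $a_1,\dots,a_{2^n}$ are pairwise incomparable and that $b_i\geq a_i$. On either tree, $2^{-n/2}\sum_i\Lambda(a_i,b_i]$ is a lifted atom. By convexity,
\begin{equation}\label{eq:small}
\Bigl\Vert2^{-n}\sum_iq_i\Bigr\Vert\leq2^{-n/2}
\quad\text{whenever}\quad q_i\in\conv\{\Lambda(a_i,b]: b\geq a_i\}.
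\end{equation}

Let $\bar x_m=2^{-m}\sum_{v\in D(t,m)}x_v$, and let $A_n$ be the set of the $2^n$ nodes $t\,0\sigma_1\cdots0\sigma_n$. Fix $m\geq n$. The cones at the nodes $a\in A_n$ divide $D(t,m)$ into equal parts. If $a<v\in D(t,m)$, then by \eqref{eq:parent} the only child in $(a,v]$ is $v$, so $\Lambda(a,v]=x_v-x_a-\theta e_{(t,m)}$. Averaging and using \eqref{eq:small}, we obtain
\[
\Bigl\Vert\bar x_m-\theta e_{(t,m)}-2^{-n}\sum_{a\in A_n}x_a\Bigr\Vert\leq2^{-n/2}\qquad(m\geq n).
\]
Hence $\bar x_m-\theta e_{(t,m)}$ converges in norm to a vector $w_t$, and
\begin{equation}\label{eq:w}
\nm{\bar x_n-\theta e_{(t,n)}-w_t}\leq2\cdot2^{-n/2}.
\end{equation}
The sequence $(e_{(t,m)})_m$ is weakly null. So $\bar x_m\to w_t$ weakly, and $w_t\in C_t$.

By convexity and continuity, it is enough to prove the stated inequality when $p_v=x_{u_v}$ with $u_v\geq v$. Then
\[
p_v-x_v=\Lambda(v,u_v]+\theta\kappa\bigl((v,u_v]\bigr).
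\]
Since $v$ is a gate, \eqref{eq:parent} shows that $\kappa((v,u_v])$ is either $0$ or $e_{(s,k)}$ with $s\geq v$. These vectors are therefore orthogonal as $v$ ranges over $D(t,n)$. By \eqref{eq:small},
\[
\Bigl\Vert2^{-n}\sum_{v\in D(t,n)}p_v-\bar x_n\Bigr\Vert\leq(1+\theta)2^{-n/2}.
\]
Now add \eqref{eq:w}.
\end{proof}

In view of Fact~\ref{f:G}, the following theorem solves the three-space problem for AUC norms and for UKK norms, among separable spaces as well as among dual spaces.

\begin{theorem}\label{t:sep}
The space $X=X(JT_*)$ is a twisted sum of $\ell_2$ and $JT_*$, has separable dual, and admits no equivalent UKK norm. Its bidual is a twisted sum of $\ell_2$ and $JT^*$ with no equivalent UKK norm.
\end{theorem}

\begin{proof}
Here $\Gamma$ is countable, so $Y=\ell_2$. The dual $X^*$ is separable because $Y^\perp=JT$ and $X^*/Y^\perp=\ell_2$ are. Since $Y$ is reflexive, $X^{**}/Y=(JT_*)^{**}=JT^*$. As $X\subset X^{**}$, it remains to show that no equivalent norm $\nu$ on $X$ is UKK. Assume, after scaling, that $\nu\geq\nm\cdot$.

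Let $R=\sup\{\nu(w_t): t\text{ is a gate}\}$, which is finite. Fix a gate $t$ and put
\[
q_n=2^{-n}\sum_{v\in D(t,n)}w_v .
\]
Then $\nu(q_n)\leq R$. By Lemma~\ref{l:avg}, $q_n\to w_t$ weakly, and $\nu(q_n-q_m)\geq\theta$ for all large $n\neq m$. In particular, $R>0$. Suppose that $\nu$ is UKK, and let $\delta$ correspond to $\e=\theta/R$. Then $\nu(w_t)\leq(1-\delta)R$. This holds for every gate $t$, contrary to the definition of $R$.
\end{proof}

For the long tree we need a counterpart of Fact~\ref{f:G}. As in \cite{G}, the subspace of finite codimension comes from cutting the tree at finitely many nodes. The branching is finite, so only finitely many pieces result.

\begin{lemma}\label{l:auc}
For each $z\in W_0$ there is a subspace $E\subset W$ of finite codimension such that
\[
\nm{z+y}^2\geq\nm z^2+\tfrac1{17}\nm y^2\qquad(y\in E).
\]
Consequently $\overline\delta_W(\e)\geq\sqrt{1+\e^2/17}-1$, and $W$ is AUC.
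\end{lemma}

\begin{proof}
The second assertion follows from the first by density. For the first, assume that $\nm z=1$. Choose a finite set $F\subset\ltr$, containing $\emptyset$ and closed under $\wedge$, such that $z$ is in the span of $\{z_u: u\in F\}$. Let $F'=F\cup\{t0,t1: t\in F\}$, and let $\pi(u)$ be the largest element of $F'\cap[\emptyset,u]$. The \emph{cells} $P_s=\pi^{-1}(s)$, $s\in F'$, partition $\ltr$. They are of three kinds:
\begin{itemize}
\item if $s\in F$, then $P_s=\{s\}$;
\item if $V_s\cap F$ is empty, then $P_s=V_s$;
\item otherwise $V_s\cap F$ has a least element $s^*>s$, and $P_s=V_s\setminus V_{s^*}$.
\end{itemize}
Call a cone \emph{mixed} if it meets more than one cell. If $V_a$ is mixed and $s=\pi(a)$, then either $a=s\in F$, or $P_s$ is of the third kind and $s\leq a<s^*$. This has two consequences.
\begin{enumerate}
\item[(a)] The mixed cones that meet a given cell are totally ordered by inclusion.
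\item[(b)] If $V_{a_1},\dots,V_{a_k}$ are disjoint mixed cones, then $V_{\pi(a_1)},\dots,V_{\pi(a_k)}$ are disjoint.
\end{enumerate}
For (a), let a mixed cone $V_a$ meet $P_s$. Then $a\leq s$ or $a\in P_s$. So $a$ lies in the chain $[\emptyset,s^*]$ if $P_s$ is of the third kind, and in the chain $[\emptyset,s]$ otherwise. For (b), note that the sets $V_{\pi(a_i)}\cap F=V_{a_i}\cap F$ are nonempty and disjoint, so no two of the cones $V_{\pi(a_i)}$ are nested. Note also that every cell that meets $V_a$ is contained in $V_{\pi(a)}$.

By (a), $[\chi_P]\leq1$ for each cell $P$. Let
\[
E=\{y\in W:\ip{\chi_P}y=0\text{ for every cell }P\}.
\]
Choose $\Phi_0$ with $[\Phi_0]=\ip{\Phi_0}z=1$, and let $\Phi=\Phi_0\circ\pi$. This function is constant on cells and agrees with $\Phi_0$ on $F$. Since $\osc(\Phi,V_a)\leq\osc(\Phi_0,V_{\pi(a)})$, it follows from (b) that $[\Phi]\leq1$.

Fix $y\in E$, put $\eta=\nm y/17$, and choose $\Psi$ with $[\Psi]\leq\eta$ and $\ip\Psi y=\eta\nm y$. We change $\Psi$ by a constant on each cell. For a cell $P$, let $\phi_P$ be the value of $\Phi$ on $P$ and let $m_P=\osc(\Psi,P)$. Let $\mathcal V_P$ be the family of mixed cones $V$ that meet $P$ and have $\osc(\Phi,V)\geq2m_P$. At least one of the following holds:
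\begin{align}
\sup\nolimits_V\Phi&\geq\phi_P+m_P\quad\text{for all }V\in\mathcal V_P,\label{eq:up}\\
\inf\nolimits_V\Phi&\leq\phi_P-m_P\quad\text{for all }V\in\mathcal V_P.\label{eq:down}
\end{align}
Indeed, if $V$ violated \eqref{eq:up} and $V'$ violated \eqref{eq:down}, then they would be nested by (a), and the oscillation of $\Phi$ on the smaller one would be less than $2m_P$. On $P$, define $G=\Psi-\inf_P\Psi$ if \eqref{eq:up} holds, and $G=\Psi-\sup_P\Psi$ otherwise. Then $|G|\leq m_P$ on $P$, and
\begin{equation}\label{eq:range}
\inf\nolimits_V\Phi\leq\Phi+G\leq\sup\nolimits_V\Phi\quad\text{on }P,\quad\text{for all }V\in\mathcal V_P .
\end{equation}
The function $G$ vanishes on $F$, and both $\Phi$ and $G-\Psi$ are constant on cells. Hence
\begin{equation}\label{eq:value}
\ip{\Phi+G}{z+y}=1+\eta\nm y=1+17\eta^2 .
\end{equation}

It remains to estimate $[\Phi+G]$. If $V_a$ is not mixed, then $\osc(\Phi+G,V_a)=\osc(\Psi,V_a)$. Suppose that $V_a$ is mixed, and let $m=\osc(\Psi,V_{\pi(a)})$. Then $m_P\leq m$ for every cell $P$ that meets $V_a$. If $\osc(\Phi,V_a)\geq2m$, then \eqref{eq:range} gives $\osc(\Phi+G,V_a)\leq\osc(\Phi,V_a)$. If not, then $\osc(\Phi+G,V_a)\leq4m$. In both cases
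\[
\osc(\Phi+G,V_a)^2\leq\osc(\Phi,V_a)^2+16\osc(\Psi,V_{\pi(a)})^2 .
\]
Summing over a disjoint family of cones and using (b), we get $[\Phi+G]^2\leq1+17\eta^2$. By \eqref{eq:value},
\[
\nm{z+y}^2\geq1+17\eta^2=1+\tfrac1{17}\nm y^2 .\qedhere
\]
\end{proof}

The proof of Theorem~\ref{t:sep} used gates at which a supremum is nearly attained. On the long tree an infimum can be attained exactly, and this rules out the nonuniform properties as well.

\begin{theorem}\label{t:main}
The space $X=X(W)$ has a subspace $Y$ isometric to a Hilbert space such that $X/Y$ is AUC, but $X$ admits no equivalent KK norm. Hence, for each of the properties AUC, UKK, Kadec, and KK, having an equivalent norm with that property is not a three-space property.
\end{theorem}

\begin{proof}
The assertions about $Y$ and $X/Y$ are Proposition~\ref{p:twist} and Lemma~\ref{l:auc}. Let $\nu$ be any continuous seminorm on $X$. For a gate $t$ put
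\[
\mu(t)=\inf\{\nu(x): x\in C_t\}.
\]
The function $\mu$ is nondecreasing on the gates.

There is a gate $t_0$ such that $\mu$ is constant on the gates in $V_{t_0}$. Otherwise every gate would have a gate above it with a larger value of $\mu$. The union of a countable chain of nodes with no largest element has countable limit length, and so is a gate. Transfinite recursion would then produce a strictly increasing $\omega_1$-sequence of real numbers, which is impossible.

Let $\mu_0=\mu(t_0)$, and let $t\geq t_0$ be a gate. For $v\in D(t,n)$ choose $p_v\in C_v$ with $\nu(p_v)\leq\mu_0+1/n$, and put $q_n=2^{-n}\sum_{v\in D(t,n)}p_v$. By Lemma~\ref{l:avg},
\begin{equation}\label{eq:weak}
q_n\to w_t\text{ weakly}\qquad\text{and}\qquad\nm{q_n-w_t}\to\theta .
\end{equation}
Since $w_t\in C_t$ and $\nu$ is weakly lower semicontinuous,
\[
\mu_0\leq\nu(w_t)\leq\liminf_n\nu(q_n)\leq\limsup_n\nu(q_n)\leq\mu_0 .
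\]
Thus
\begin{equation}\label{eq:min}
\nu(w_t)=\lim_n\nu(q_n)=\mu_0 .
\end{equation}

Now let $\nu$ be an equivalent norm. If $\mu_0=0$, then $q_n\to0=w_t$ in norm, contrary to \eqref{eq:weak}. So $\mu_0>0$. By \eqref{eq:weak} and \eqref{eq:min}, the $\nu$-unit vectors $q_n/\nu(q_n)$ converge to the $\nu$-unit vector $w_t/\mu_0$ weakly but not in norm. Hence $\nu$ is not KK.
\end{proof}

The same argument gives a uniform version of Haydon's example \cite{H} of a Kadec space that is not strictly convexifiable.

\begin{observation}
The AUC space $W$ admits no equivalent strictly convex norm.
\end{observation}

\begin{proof}
Let $|\cdot|$ be an equivalent norm on $W$, and let $Q\colon X(W)\to W$ be the quotient map. Apply the preceding proof to $\nu(x)=|Qx|$. If $v\neq v'$ are children of $t_0$, then by \eqref{eq:min} both $Qw_v$ and $Qw_{v'}$ minimize $|\cdot|$ on the convex set $Q(C_{t_0})$. They are distinct, since evaluation at $v$ equals $1$ on $Q(C_v)$ and $0$ on $Q(C_{v'})$.
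\end{proof}

The last theorem shows that the quotient in Theorems~\ref{t:sep} and~\ref{t:main} has to be nonreflexive. In particular, the order of the factors matters: every twisted sum of $JT_*$ and a Hilbert space has an equivalent AUC norm. The space $JT^*$ is such a twisted sum \cite{LS}.

\begin{theorem}\label{t:pos}
Let $Y$ be a subspace of a Banach space $X$. If $Y$ and $X/Y$ have equivalent AUC norms and $X/Y$ is reflexive, then $X$ has an equivalent AUC norm.
\end{theorem}

\begin{proof}
Let $Q\colon X\to Z=X/Y$ be the quotient map; we may assume that $Z\neq\{0\}$. Equivalent norms extend from subspaces, so we may also assume that the norm of $X$ is AUC on $Y$. Choose an AUC norm $|\cdot|$ on $Z$ and $M\geq1$ with
\[
\dist(x,Y)\leq|Qx|\leq M\nm x\qquad(x\in X).
\]
Fix $\e>0$ and let $R=2M+3$. Call a net $(v_\alpha)$ in $X$ \emph{admissible} if it is bounded and weakly null and $\nm{v_\alpha}\geq\e$. The main task is to find an even convex Lipschitz function $h\geq0$, with $h(0)=0$, and a number $\delta'>0$ such that
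\begin{equation}\label{eq:h}
\liminf_\alpha h(x+v_\alpha)\geq h(x)+\delta'
\end{equation}
for all $x\in B(X)$ and all admissible nets.

First, there are $\delta\in(0,1)$ and $\rho>0$ such that
\begin{equation}\label{eq:near}
\liminf_\alpha\nm{u+v_\alpha}\geq\nm u+\delta
\end{equation}
whenever $\nm u\leq R$, $|Qu|<\rho$, and $(v_\alpha)$ is admissible with $|Qv_\alpha|<\rho$. To see this, pass to a subnet along which the lower limit is a limit. Choose $u'\in Y$ within $\rho$ of $u$, and $y_\alpha\in Y$ within $\rho$ of $v_\alpha$. Every weak$^*$ cluster point of $(y_\alpha)$ in $Y^{**}$ has norm at most $\rho$. By Goldstine's theorem we may pass to a further subnet and subtract vectors of $\rho B(Y)$, so that $(y_\alpha)$ becomes weakly null and $\nm{v_\alpha-y_\alpha}\leq2\rho$. Let $\delta_0\leq 1$ be given by Fact~\ref{f:net} for $Y$, $\e/2$, and $R+1$. If $\rho=\min\{\e/4,\delta_0/8\}$, then
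\[
\lim_\alpha\nm{u+v_\alpha}\geq\nm{u'}+\delta_0-3\rho\geq\nm u+\delta_0/2 .
\]
So \eqref{eq:near} holds with $\delta=\delta_0/2$.

Fix $K>R/\rho$. There is $\tau>0$ such that, for every $z^*\in S(Z^*)$, the slice
\[
\Sigma(z^*)=\{z\in B(Z): z^*(z)>1-\tau\}
\]
contains a finite $(KM)^{-1}$-net. Indeed, by reflexivity, an infinite $(KM)^{-1}$-separated sequence in the slice would have a subsequence converging weakly to a point of norm at least $1-\tau$. For small $\tau$ this contradicts the UKK property of $Z$. Lift the points of such a net to vectors of norm at most $2$, multiply these by $M$, and let $C(z^*)$ be the convex hull of the resulting vectors and $0$. It is a compact convex subset of $2M\,B(X)$. Define
\[
g_{z^*}(x)=\min_{c\in C(z^*)}\bigl(\nm{x-c}+K|Q(x-c)|\bigr).
\]
This function is convex, nonnegative, and $(1+KM)$-Lipschitz, and it vanishes at $0$.

Say that $z^*$ \emph{fits} $x\in B(X)$ if $|Qx|\leq1/K$ or $Qx/|Qx|\in\Sigma(z^*)$. Then some $c\in C(z^*)$ has $|Q(x-c)|\leq1/K$, so $g_{z^*}(x)\leq R-1$. We claim that if $z^*$ fits $x$, and $(v_\alpha)$ is admissible with $|Qv_\alpha|<\rho$, then
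\begin{equation}\label{eq:g}
\liminf_\alpha g_{z^*}(x+v_\alpha)\geq g_{z^*}(x)+\delta .
\end{equation}
Otherwise, along a subnet, $g_{z^*}(x+v_\alpha)$ tends to a limit $\ell<g_{z^*}(x)+\delta$, and the minimizing points converge in norm to some $c\in C(z^*)$. With $u=x-c$, weak lower semicontinuity gives
\[
R>\ell=\lim_\alpha\bigl(\nm{u+v_\alpha}+K|Q(u+v_\alpha)|\bigr)\geq\nm u+K|Qu| .
\]
So \eqref{eq:near} applies to $u$. It yields $\ell\geq\nm u+\delta+K|Qu|\geq g_{z^*}(x)+\delta$, a contradiction.

Choose $L>K(2+KM)/\tau$ and let
\[
f(x)=\sup_{z^*\in S(Z^*)}\bigl(L\,z^*(Qx)+g_{z^*}(x)\bigr).
\]
Then $f$ is convex and Lipschitz, $f(0)=0$, and $f(x)\geq L|Qx|$. If $x\in B(X)$ and $z^*$ attains the supremum to within $1$, then $z^*(Qx)\geq|Qx|-(2+KM)/L$, and so $z^*$ fits $x$. Therefore \eqref{eq:g} gives
\[
\liminf_\alpha f(x+v_\alpha)\geq f(x)+\delta
\]
for admissible nets with $|Qv_\alpha|<\rho$. For admissible nets with $|Qv_\alpha|\geq\rho$, Fact~\ref{f:net} in $Z$ gives a similar inequality for the function $|Qx|$. Every subnet of an admissible net has a further subnet of one of these two kinds. Since each summand of
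\[
h(x)=f(x)+f(-x)+|Qx|
\]
is weakly lower semicontinuous, $h$ satisfies \eqref{eq:h}.

Finally, let $h_k$ and $\delta_k'$ correspond to $\e=1/k$. Choose $\lambda_k>0$ so small that $H=\nm\cdot+\sum_k\lambda_kh_k$ is $2$-Lipschitz. The gauge $\nu$ of $\{H\leq1\}$ is a norm with $\nm\cdot\leq\nu\leq2\nm\cdot$. If $H(w)>1$, then $\nu(w)>1$, and comparing $w$ with $w/\nu(w)$ shows that $H(w)\leq1+2(\nu(w)-1)$. Let $\nu(x)=1$, so that $H(x)=1$, and let $(v_\alpha)$ be bounded and weakly null with $\nu(v_\alpha)\geq2/k$. By \eqref{eq:h} and weak lower semicontinuity, $\liminf_\alpha H(x+v_\alpha)\geq1+\lambda_k\delta_k'$. Hence
\[
\liminf_\alpha\nu(x+v_\alpha)\geq1+\lambda_k\delta_k'/2 ,
\]
and $\nu$ is AUC by Fact~\ref{f:net}.
\end{proof}

\end{document}
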